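\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title{Stability conditions and Slodowy slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\hreg}{\h^*_{\mathrm{reg}}}
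\newcommand{\Wh}{\hat W}
\newcommand{\Wt}{\widetilde W}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Brt}{\widetilde{\Br}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{abstract}
Bridgeland showed that a component of the space of stability conditions on the resolution of a Kleinian singularity covers the complement of the affine root hyperplanes. Kleinian singularities are the Slodowy slices to subregular nilpotent orbits. We extend the theorem to every non-regular nilpotent orbit of every simple Lie algebra, and so to symplectic resolutions of arbitrarily large dimension. The central charges are the values of the Hilbert polynomial at complex weights.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem 1.3]{Br2} Bridgeland described a component of the space of stability conditions on the minimal resolution of a Kleinian singularity. It is a covering space of a hyperplane complement, and the deck transformations come from an affine braid group. By work of Brieskorn and Slodowy \cite{Sl}, a Kleinian singularity is the transverse slice to the subregular orbit in the nilpotent cone of a simply-laced Lie algebra. The purpose of this paper is to remove the words `subregular' and `simply-laced'.

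\subsection{}
Let $\g$ be a complex simple Lie algebra with Cartan subalgebra $\h$, Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_r$ and fundamental weights $\omega_1,\dots,\omega_r$. We use the coordinates $\lambda_j=\langle\lambda,\alpha_j^\vee\rangle$ on $\h^*$. An integral weight $\mu$ defines a line bundle $\OO(\mu)$ on the flag variety $\BB$, with the convention that dominant weights give globally generated bundles.

Fix a nilpotent element $e\in\g$ which is not regular, and let $S\subset\g$ be the Slodowy slice at $e$. The smooth irreducible variety
\[X=\{(\mathfrak b,z)\in\BB\times S: z\in[\mathfrak b,\mathfrak b]\}\]
is a symplectic resolution of the variety of nilpotent elements of $S$. Its fibre over $e$ is the Springer fibre $\BB_e$. Let $\D\subset\D^b(X)$ consist of the complexes of coherent sheaves with cohomology supported on $\BB_e$. For example, if $e=0$ these are the complexes on $T^*\BB$ supported on the zero section.

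For $E\in\D$ the function $\mu\mapsto\chi(E\otimes\OO(\mu))$ is a polynomial. Evaluating it at a complex weight $\lambda\in\h^*$ gives a homomorphism
\[Z_\lambda\colon K(\D)\to\C,\qquad Z_\lambda(E)=\chi(E\otimes\OO(\lambda)).\]
The group $K(\D)$ has finite rank \cite{DLP}, and $\lambda\mapsto Z_\lambda$ is a closed embedding. Write $\Stab(\D)$ for the space of stability conditions with the support property with respect to the whole of $K(\D)$. Those whose central charge is of the form $Z_\lambda$ make up a closed complex submanifold $\Stab_\chi(\D)$, which comes with a map to $\h^*$.

\subsection{}
The affine Weyl group $\Wh$ is the semidirect product of $W$ with the root lattice. It acts freely on
\[\hreg=\{\lambda\in\h^*:\langle\lambda,\alpha^\vee\rangle\notin\Z\text{ for all roots }\alpha\}.\]
Using the weight lattice instead gives the extended group $\Wt$.

Each simple root $\alpha_m$ defines an autoequivalence $\Phi_m$ of $\D$, recalled in Lemma \ref{reflection}. Together with the line bundles $\OO(\mu)$ these generate a group $\Brt(\D)$, which permutes the $Z_\lambda$ through a surjection onto $\Wt$. Let $\Br(\D)$ be the inverse image of $\Wh$. It is a quotient of the affine braid group \cite{BR}.

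\begin{thm}\label{main}
There is a connected component $\Stab_0(\D)$ of $\Stab_\chi(\D)$ whose image in $\h^*$ is exactly $\hreg$, and which is a covering space of $\hreg$. The group $\Br(\D)$ preserves this component and is transitive on the fibres of
\[\Stab_0(\D)\longrightarrow\hreg/\Wh.\]
Thus this covering is regular, and all its deck transformations come from $\Br(\D)$.
\end{thm}

Suppose that $\g$ is simply-laced and $e$ is subregular. Then $\D$ is the category called $\hat\D$ in \cite{Br2}, the $\Phi_m$ are spherical twists, and the $Z_\lambda$ are all the central charges taking the value $1$ on a skyscraper sheaf. In this case Theorem \ref{main} is \cite[Theorem 1.3]{Br2}, normalised using the action of $\C$.

Over real weights the stability conditions of Theorem \ref{main} are algebraic. By an alcove we mean a connected component of the set of real points of $\hreg$.

\begin{cor}\label{real}
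On the set of $\lambda\in\hreg$ with $\Im\lambda_j\le0$ for all $j$ there is a continuous family $\sigma_\lambda=(Z_\lambda,\cP_\lambda)\in\Stab_0(\D)$ with the following properties.
\begin{enumerate}
\item[(a)] $\sigma_{\lambda+\mu}=\sigma_\lambda\otimes\OO(-\mu)$ for all integral weights $\mu$.
\item[(b)] For $\lambda$ in an alcove $A$, the category $\cP_\lambda(0)$ is a finite length heart $\cA_A$ depending only on $A$.
\item[(c)] Let $A$ and $A'$ be adjacent along a wall $\langle\lambda,\alpha^\vee\rangle=k$, with $\alpha>0$ and $\langle\lambda,\alpha^\vee\rangle>k$ on $A$. Then $\cA_{A'}=\langle\cF[1],{}^\perp\cF\rangle$ is the tilt of $\cA_A$ at the subcategory $\cF$ of objects whose central charge vanishes on the wall.
\end{enumerate}
\end{cor}

\subsection{}
The results of \cite{Br2} have been sharpened by proving connectedness and simple connectedness in various cases \cite{BDL,BT,IUU}. They have also been extended to other quivers \cite{Ik} and to threefolds \cite{HH,HW}. The covering theorems in these settings are proved by gluing together chambers, on each of which the heart is constant.

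The closest earlier work is that of Anno, Bezrukavnikov and Mirkovi\'c \cite{ABM}, who studied the same categories $\D$ and the same polynomials $Z_\lambda$ for real $\lambda$. They showed that the exotic t-structures of \cite{BM} form what they call a real variation of stability conditions. From this they obtained a `thin' submanifold of $\Stab(\D)$ on which the affine braid group acts by deck transformations, and they pointed out that in dimension two Bridgeland's result is stronger. Theorem \ref{main} supplies the holomorphic family over the whole of $\hreg$ in all dimensions, and Corollary \ref{real} says that its real points form a real variation.

The difficulty is that $Z_\lambda$ has degree $\dim\BB_e$ in $\lambda$. Away from the real weights the central charges of the simple objects of $\cA_A$ need not lie in any half-plane, so the chamber argument is not available. Instead we construct stability conditions on a neighbourhood of infinity, where all but one of the $\Im\lambda_j$ are large, and move this region around using $W$. The result is a connected tube domain with some hyperplanes removed. We then show that the relevant space of stability conditions is pseudoconvex, so that Bochner's tube theorem fills in the rest.

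The construction at infinity owes much to two sources. Stability conditions on a product with a curve, and a quadratic inequality like that of Lemma \ref{line}, are due to Y. Liu \cite{Liu}. The idea of descending from $(\PP^1)^N$ to $\PP^N$ and then restricting to a subvariety, using a criterion of Polishchuk \cite{Po}, is due to C. Li \cite{Li}. We need versions with an exact central charge at arbitrarily small volume, and so we give full proofs.

\section{Background}

\subsection{}\label{geometry}
We begin with the geometry of $X$. The line bundles $\OO(\omega_j)$ embed $\BB$ in a product $\PP=\PP^{N_1}\times\dots\times\PP^{N_r}$. Thus $X$ is closed in $\PP\times S$, and the projection $f\colon X\to\PP$ is affine.

Fix an index $m$. Write $\alpha=\alpha_m$, $\omega=\omega_m$ and $N=N_m$, and let $s$ be the reflection in $\alpha$. Put $\PP=\PP'\times\PP^N$, and write $\lambda=(u,\lambda')$ with $u=\lambda_m$. The variety $\BB$ is a $\PP^1$-bundle over its image $Y\subset\PP'$. The fibres are lines in $\PP^N$, and we call them lines of type $m$. Let $q\colon X\to\PP'\times S$ be the projection. For $k\in\Z$ let
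\[F_k\colon\D\to\D^b(\PP')\]
send $E$ to the derived push-forward of $E\otimes\OO(k\omega)$. The functor $F_k\oplus F_{k+1}$ is conservative, that is, it kills no nonzero object.

\begin{lemma}\label{lines}
If $V$ is a bundle on $\BB$ whose summands on lines of type $m$ have degree at least $-1$, then $R^1q_*(V|_X)=0$. The map $\OO_{\PP'\times S}\to q_*\OO_X$ is surjective. The fibre $\BB_e$ contains a line $\ell_m$ of type $m$.
\end{lemma}

\begin{proof}
For the $\PP^1$-bundle $\BB\times S\to Y\times S$ the first higher direct image is right exact, so it vanishes on every quotient of the pull-back of $V$. This gives the first claim. Next, $X$ is the zero scheme of a section of the bundle $\g/[\mathfrak b,\mathfrak b]$, which on a line of type $m$ is the sum of $\OO(1)^{\oplus2}$ and a trivial bundle. So the same argument applies to the ideal sheaf of $X$, giving the second claim. Finally, the union of the nilradicals of the parabolic subalgebras parametrised by $Y$ is the closure of the subregular orbit, which contains every non-regular nilpotent \cite{St}.
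\end{proof}

In particular $Z_\lambda(\OO_{\ell_m}(-1))=\lambda_m$, so $\lambda\mapsto Z_\lambda$ is a closed embedding. By Riemann--Roch, and because the invariant quadratic form vanishes in $H^*(\BB,\C)$, each polynomial $Z_\lambda(E)$ is harmonic for the $W$-invariant Laplacian.

\begin{lemma}\label{interp}
There are power series $D_0,D_1$ in the operators $\partial/\partial\lambda_j$, $j\ne m$, with no constant term and with coefficients in $\C[u]$, such that every harmonic polynomial $h$ satisfies
\[h(u,\lambda')=(1-u)h(0,\lambda')+uh(1,\lambda')+u(1-u)\big(D_0h(0,\lambda')+D_1h(1,\lambda')\big).\]
\end{lemma}

\begin{proof}
Write $\partial=\partial/\partial u$, and $\partial'$ for the remaining derivatives. The quotient of $\C[[\partial,\partial']]$ by the Laplacian is free of rank two over $\C[[\partial']]$, and modulo $\partial'$ it is $\C[\partial]/(\partial^2)$. So $1$ and $e^\partial$ form a basis, and $e^{u\partial}=a(u)+b(u)e^\partial$, where the coefficients of $a$ and $b$ are polynomials in $u$. The pair $(a,b)$ equals $(1-u,u)$ modulo $\partial'$, and also when $u=0$ or $1$. Apply this identity to $h$.
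\end{proof}

The following functor is inverse to the reflection functor of \cite{BR}. We define it by tilting in order to fix conventions.

\begin{lemma}\label{reflection}
There is an autoequivalence $\Phi=\Phi_m$ of $\D$ such that
\[F_0\Phi(E)\cong F_0(E),\quad F_1\Phi(E)\cong F_{-1}(E)\otimes\OO(2\omega-\alpha),\quad Z_\lambda(\Phi E)=Z_{s\lambda}(E).\]
It sends $\OO_{\ell_m}(-1)$ to $\OO_{\ell_m}(-1)[-1]$.
\end{lemma}

\begin{proof}
The bundles $\cT=\OO\oplus\OO(-\omega)$ and $\cT'=\OO\oplus\OO(\alpha-\omega)$ generate the derived category of $X$ locally over $Y\times S$. By Lemma \ref{lines} they are relative tilting bundles. So $\mathbf Rq_*\mathcal Hom(\cT,-)$ is an equivalence from $\D^b(X)$ to the derived category of coherent $q_*\mathcal End(\cT)$-modules, and similarly for $\cT'$; see \cite[Section 3]{VdB}.

Let $\mathfrak p\in Y$ be the image of $\mathfrak b$. The class of $z$ modulo the nilradical of $\mathfrak p$ is a nonzero section $t$ of $\OO_X(-\alpha)$. Its zero divisor is a bundle of lines of type $m$, on which $\OO(\omega-\alpha)$ and $\OO(-\omega)$ have degree $-1$. Hence $t$ gives isomorphisms
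\[q_*\OO(\omega)\to q_*\OO(\omega-\alpha),\qquad q_*\OO(\alpha-\omega)\to q_*\OO(-\omega).\]
So conjugation by $1\oplus t$ identifies the two sheaves of algebras. Define $\Phi$ by
\[\mathbf Rq_*\mathcal Hom(\cT,\Phi E)\cong\mathbf Rq_*\mathcal Hom(\cT',E).\]
This preserves supports in $S$, and it gives the first two formulae. These imply the third when $u=0$ or $1$, and hence in general by Lemma \ref{interp}. Finally, both equivalences send $\OO_{\ell_m}(-1)$ to a one-dimensional module concentrated at the second idempotent, in degree $0$ for $\cT$ and degree $1$ for $\cT'$. By Lemma \ref{lines} such a module is determined by its support.
\end{proof}

\subsection{}
Next we collect what we need about stability conditions $\sigma=(Z,\cP)$; see \cite{Br1}, \cite[Section 3 and Appendix B]{BaM} and \cite[Appendix A]{BMS}. Central charges factor through a fixed lattice $\Lambda$ of finite rank. The support property $\|E\|\le C|Z(E)|$ for semistable $E$ is always assumed, where $\|\cdot\|$ is a Euclidean norm on $\Lambda_\R$. We write $\phi^\pm_\sigma(E)$ for the extreme phases of $E$, and $M_\sigma(E)$ for its mass. The categories $\cP(\phi)$ have finite length. For a given object, stability is an open condition and semistability a closed one. The functions $\phi^\pm_\sigma(E)$ and $\log M_\sigma(E)$ are continuous in $\sigma$, uniformly in $E$.

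We write $\sigma'-\sigma\in[a,b]$ to mean that $\phi^\pm_{\sigma'}(E)-\phi^\pm_\sigma(E)\in[a,b]$ for all $E\ne0$. Equivalently, $\cP(\phi)\subset\cP'[\phi+a,\phi+b]$ for all $\phi$. The distance between $\sigma$ and $\sigma'$ is the least $\epsilon$ with $\sigma'-\sigma\in[-\epsilon,\epsilon]$. Two stability conditions with the same central charge and at distance less than $1$ are equal \cite[Lemma 6.4]{Br1}.

The map $\sigma\mapsto Z$ is a local homeomorphism of Hausdorff spaces. So two lifts of a connected family of central charges coincide if they agree at one point. Moreover, if every path in a continuous family lifts, and the initial points vary continuously, then so do the lifts. We use the deformation theorem in the following form.

\begin{lemma}\label{deform}
Let $Z_t$, $t\in[0,1]$, be a path of central charges, and let $\sigma_0$ lift $Z_0$. Let $Q$ be a quadratic form on $\Lambda_\R$ which is non-negative on the $\sigma_0$-semistable objects. Suppose that for some $c>0$ one has $Q\le-c|Z_0|^2$ on the kernel of every $Z_t$. Then the path lifts, and $Q$ is non-negative on the $\sigma_t$-semistable objects.
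\end{lemma}

\begin{proof}
For forms which are negative definite on the kernels this is \cite[Proposition A.5]{BMS}. Apply it to $Q+\epsilon(C^2|Z_0|^2-\|\cdot\|^2)$ and let $\epsilon\to0$.
\end{proof}

For a stability condition on a smooth projective scheme, let $\cU_\phi$ be the closure of $\cP(>\phi)$ under extensions and direct sums in the unbounded derived category $\D_{\rm qc}$ of quasi-coherent sheaves. The next result is Polishchuk's criterion \cite[Section 2.1]{Po}; see also \cite{MMS}.

\begin{lemma}\label{induce}
Let $V'$ be quasi-projective, let $V$ be smooth and projective, and let $(Z,\cP)$ be a stability condition on $\D^b(V)$. Let $F\colon\D_{\rm qc}(V')\to\D_{\rm qc}(V)$ be a conservative exact functor which preserves direct sums and has a left adjoint $G$. If $FG(\cP(>\phi))\subset\cU_\phi$ for all $\phi$, then $(Z\circ F,F^{-1}\cP)$ is a stability condition on $F^{-1}(\D^b(V))$.
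\end{lemma}

\begin{proof}
Let $\cU'_\phi$ be the closure of $G(\cP(>\phi))$ under extensions and direct sums. Both $\cU_\phi$ and $\cU'_\phi$ are aisles of t-structures \cite[Proposition 3.2]{AJS}. The functor $F$ is right exact for these by hypothesis, and left exact by adjunction. So if $F(E)\in\D^b(V)$, then $F$ takes the truncations of $E$ to the Harder--Narasimhan truncations of $F(E)$. The axioms follow because $F$ is conservative. The support property is inherited.
\end{proof}

\subsection{}\label{scv}
Finally, we need three classical theorems in several complex variables, all of which can be found in \cite{JP}.
\begin{enumerate}
\item[(i)] (Oka.) A connected unramified domain over $\C^r$ is Stein if the plurisubharmonic hull of every compact subset has positive distance from the boundary.
\item[(ii)] (Bochner.) If $U\subset\R^r$ is open and connected, the envelope of holomorphy of the tube $\R^r+iU$ is the tube over the convex hull of $U$.
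\item[(iii)] (Grauert--Remmert \cite{GR}.) If a domain $T$ has envelope of holomorphy $\hat T$, and $\Delta\subset\hat T$ is an analytic hypersurface, then $T\setminus\Delta$ has envelope of holomorphy $\hat T\setminus\Delta$.
\end{enumerate}

\section{The results}

In this section we prove Theorem \ref{main} and Corollary \ref{real}. Throughout, $H$ is the open \emph{lower} half-plane, $y_j=-\Im\lambda_j$, and arguments of complex numbers are taken in $(-\pi,\pi)$. We write $\Sigma[a,b]$ for the sector $\R_{\ge0}\exp(i\pi[a,b])$.

\subsection{}
The first lemma converts bounds on central charges into bounds on phases.

\begin{lemma}\label{compare}
Let $\sigma_t$ be a path of stability conditions. Let $a\le b$ be continuous functions of $t$ with $b-a<1$ and $a(0)\le0\le b(0)$. If $Z_t(E)\in Z_0(E)\cdot\Sigma[a(t),b(t)]$ for all $t$ and all $\sigma_t$-semistable $E$, then $\sigma_t-\sigma_0\in[a(t),b(t)]$.
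\end{lemma}

\begin{proof}
The set of $t$ for which the conclusion holds is closed and contains $0$. For $t$ near a point of this set we have $\sigma_t-\sigma_0\in[a',b']$, for some interval $[a',b']\supset[a(t),b(t)]$ of length less than $1$. Take $0\ne E\in\cP_0(\phi)$ and a triangle $E'\to E\to E''$, where $E'\in\cP_t(\psi)$ is the first Harder--Narasimhan factor. Then $\psi\le\phi+b'$, so
\[E''[-1]\in\cP_0(<\psi-a'-1)\subset\cP_0(<\phi).\]
Hence $E'$ lies in both $\cP_0(\le\phi)$ and $\cP_0[\psi-b',\psi-a']$. So $Z_0(E')\in\R_{>0}\exp(i\pi\xi)$ with $\xi\le\phi$ and $\psi-\xi\in[a',b']$. The hypothesis forces $\psi-\xi\le b(t)$, and therefore $\psi\le\phi+b(t)$. The lower bound is dual. Thus the set is open.
\end{proof}

In particular, suppose that $\epsilon<1/2$ and that
\begin{equation}\label{small}
|Z'(E)-Z(E)|\le\sin(\pi\epsilon)\,|Z(E)|\quad\text{for all $\sigma$-semistable }E.
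\end{equation}
Then the segment from $Z$ to $Z'$ lifts to a path staying within distance $\epsilon$ of $\sigma$. To see this, apply Lemma \ref{deform} to $Q=\sin^2(\pi\epsilon)|Z|^2-|Z'-Z|^2$, and then use Lemma \ref{compare}.

Now put $\Omega=\C\setminus((-\infty,0]\cup[1,\infty))$. The function $\log((1-u)/u)$ identifies $\Omega$ with a strip. Its imaginary part is
\[\pi\theta(u)=\arg(1-u)-\arg(u),\]
which is positive precisely on $H$.

\begin{lemma}\label{line}
Let $\sigma$ have central charge $\frac12(A+B)$, where $A,B\in\Hom(\Lambda,\C)$. Suppose that $B\bar A\in\Sigma[-\epsilon,\epsilon]$ on all semistable objects, with $0\le\epsilon<1/2$. Then the central charges $(1-u)A+uB$ lift to a continuous family $\sigma_u$ on the region $|\theta(u)|<1-2\epsilon$, with $\sigma_{1/2}=\sigma$. If $\theta=\theta(u)\ge0$ then
\begin{enumerate}
\item[(a)] $B\bar A\in\Sigma[-\epsilon,\theta+\epsilon]$ on all $\sigma_u$-semistable objects;
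\item[(b)] $\sigma_u-\sigma\in[\frac1\pi\arg(u)-\epsilon,\ \frac1\pi\arg(1-u)+\epsilon]$.
\end{enumerate}
For $\theta\le0$ the same holds after exchanging $A$ with $B$ and $u$ with $1-u$.
\end{lemma}

\begin{proof}
Assume $\theta\ge0$, and join $1/2$ to $u$ by a straight segment in the strip. For $\theta+\epsilon-1<\beta<-\epsilon$ the form $Q_\beta=\Im(e^{-i\pi\beta}B\bar A)$ is non-negative on $\sigma$-semistable objects. If $w$ lies on the segment, then on the kernel of $(1-w)A+wB$ we have
\[Q_\beta=-\Big|\frac{1-w}{w}\Big|\sin\big(\pi(\theta(w)-\beta)\big)\,|A|^2,\]
and the sine is positive. So Lemma \ref{deform} lifts the segment, and all the inequalities $Q_\beta\ge0$ persist. Together they give (a).

Let $E$ be $\sigma_u$-semistable, and put $\zeta=B(E)/A(E)$. The ratio of its central charges at $u$ and at $1/2$ is
\[2(1-u)\,\frac{1+\zeta u/(1-u)}{1+\zeta}.\]
If $\arg\zeta=\pi\xi$, then the numerator of the fraction has argument between $0$ and $\pi(\xi-\theta)$, and the denominator between $0$ and $\pi\xi$. By (a) the fraction therefore lies in $\Sigma[-\theta-\epsilon,\epsilon]$. This remains true when $\zeta$ is $0$ or $\infty$. Lemma \ref{compare} now gives (b).
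\end{proof}

Let $F$ be an exact functor between categories with stability conditions $\sigma$ and $\tau$. We say that $F$ has \emph{defect} at most $\delta$ if $F(\cP_\sigma(\phi))\subset\cP_\tau[\phi-\delta,\phi+\delta]$ for all $\phi$.

\begin{lemma}\label{defect}
\textup{(a)} If $F$ has left and right adjoints, both of defect at most $\delta$, then $F$ has defect at most $\delta$.

\textup{(b)} Let $\sigma_1$ and $\sigma_2$ have the same central charge. Suppose that $F$ is conservative and has defect at most $\delta<1/2$ for both $(\sigma_1,\tau)$ and $(\sigma_2,\tau)$. Then $\sigma_1=\sigma_2$.
\end{lemma}

\begin{proof}
Part (a) follows from adjunction. For (b), let $E'\to E\to E''$ be a triangle in which $E'$ is the first $\sigma_1$-semistable factor of $E$, of phase $\phi$. Then $F(E')$ is nonzero with phases at least $\phi-\delta$, whereas $F(E'')[-1]$ has phases less than $\phi-\delta$. Hence $|\phi^+_\tau(FE)-\phi|\le\delta$. The same argument applies to $\phi^-$ and to $\sigma_2$. So the distance from $\sigma_1$ to $\sigma_2$ is at most $2\delta<1$.
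\end{proof}

\subsection{}
We now treat products of projective spaces, taking $\Lambda$ to be the whole Grothendieck group. Let $e_j$ denote the standard basis vectors.

\begin{prop}\label{cube}
There is a continuous family of stability conditions $\sigma_{\mathbf u}$ on $\D^b((\PP^1)^n)$, indexed by $\mathbf u\in H^n$, with central charges $\chi(E\otimes\OO(\mathbf u))$. It is equivariant under permutations of the factors, and has the following properties.
\begin{enumerate}
\item[(a)] $\sigma_{\mathbf u+te_j}-\sigma_{\mathbf u}\in\big[0,\frac2\pi\arctan\frac{t}{2|\Im u_j|}\big]$ for real $t\ge0$.
\item[(b)] If $t\in\C$ satisfies $|t|\le\sin(\pi\epsilon)|\Im u_j|$ with $\epsilon<1/2$, then $\sigma_{\mathbf u+te_j}$ is within distance $\epsilon$ of $\sigma_{\mathbf u}$.
\item[(c)] $\sigma_{\mathbf u+\mathbf k}=\sigma_{\mathbf u}\otimes\OO(-\mathbf k)$ for $\mathbf k\in\Z^n$.
\item[(d)] If $J\in\D^b((\PP^1)^{n-1})$ is $\sigma_{\mathbf u'}$-semistable of phase $\phi$, then $J\boxtimes\OO(k)$ is $\sigma_{(\mathbf u',u)}$-semistable of phase $\phi+\frac1\pi\arg(u+k+1)$.
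\end{enumerate}
\end{prop}

\begin{proof}
We construct the family on the larger set $\Omega^n$ by induction, giving $\C$ phase $0$ when $n=0$. In this proof $F_k$ denotes twisting by $\OO(ke_n)$ followed by push-forward to $Y'=(\PP^1)^{n-1}$. Regard $(F_0,F_1)$ as a functor $F$ to the derived category of $Y'\sqcup Y'$. Its left adjoint satisfies $FG(J_0,J_1)=(J_0,J_0^{\oplus2}\oplus J_1)$. So Lemma \ref{induce} gives a stability condition $\sigma_{(\mathbf u',1/2)}$, continuous in $\mathbf u'$, for which $F_0$ and $F_1$ have defect zero. Apply Lemma \ref{line} with $\epsilon=0$, $A=Z_{\mathbf u'}\circ F_0$ and $B=Z_{\mathbf u'}\circ F_1$. This defines the family on $\Omega^n$.

At the point $(\frac12,\dots,\frac12)$ all phases are integers, and $\cP(0)$ consists of those $E$ for which $H^*(E\otimes\OO(\mathbf k))$ lies in degree $0$ for all $\mathbf k\in\{0,1\}^n$. This description is symmetric. By uniqueness of lifts the whole family is equivariant, so it suffices to study the last variable. We fix $\mathbf u'$ and write $\sigma_u=(Z_u,\cP_u)$.

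Let $u\in H$ and let $E$ be $\sigma_u$-semistable. By Lemma \ref{line}(a),
\begin{equation}\label{nozero}
\text{the affine function $w\mapsto Z_w(E)$ has no zero in $H$.}
\end{equation}
So a ratio $Z_{w+t}(E)/Z_w(E)$ is either $1$, or $1+t/(w-x)$ with $\Im x\ge0$. Parts (a) and (b) now follow from Lemma \ref{compare}.

Next we prove (d) for $-2\le k\le1$. We may assume that $J$ is stable. Let $E$ be $J\boxtimes\OO(k)$, shifted by $[1]$ if $k=-2$, so that $E\in\cP_{1/2}(\phi)$. If $k<0$ then $F(E)$ is $(0,J)$ or $(J,0)$, so $E$ is stable near $u=1/2$. Suppose $k\ge0$. A nonzero subobject $E'\subset E$ in $\cP_{1/2}(\phi)$ has $F_j(E')=J\otimes V_j$ for $j=0,1$, where $V_j\subset H^0(\OO(k+j))$ and $H^0(\OO(1))\cdot V_0\subset V_1$. Thus $\dim V_1>\dim V_0$, and so
\[\dim V_0/\dim V_1\le(k+1)/(k+2).\]
This says that the phase of $Z_u(E')$ is at most that of $Z_u(E)$ when $u\in H$. For $u$ near $1/2$ the $\sigma_u$-semistable factors of $E$ have bounded mass and $\sigma_{1/2}$-phases close to $\phi$. Only finitely many classes have bounded mass, so these factors lie in $\cP_{1/2}(\phi)$. Hence in all cases $E$ is semistable for some $u\in H$.

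Suppose that $E$ is semistable at $u\in H$, with stable factors $E_j$. Write $Z_w(E_j)=Z_u(E_j)(1+c_j(w-u))$. By \eqref{nozero} the $c_j$ lie in the closed disc
\[\{0\}\cup\{1/(u-x):\Im x\ge0\}.\]
The corresponding number for $E$ is $1/(u+k+1)$. It is a weighted average of the $c_j$ and lies on the boundary circle. So all the $c_j$ are equal, and the $E_j$ remain stable of equal phase near $u$. The locus in $H$ where $E$ is semistable is therefore open, closed and non-empty. This proves (d) for these $k$, the phase being determined by continuity.

Now take $u\in H$ close to $-1/2$. The adjoints of $F_0$ are given by $\boxtimes\,\OO$ and $\boxtimes\,\OO(-2)[1]$, and those of $F_{-1}$ by $\boxtimes\,\OO(1)$ and $\boxtimes\,\OO(-1)[1]$. By what we have just proved and Lemma \ref{defect}(a), the functor $F_{-1}\oplus F_0$ has small defect for $\sigma_u$. It also has small defect for $\sigma_{u+1}\otimes\OO(e_n)$, because $u+1$ is close to $1/2$. By Lemma \ref{defect}(b) these two stability conditions agree. Uniqueness of lifts gives (c), and (c) gives the remaining cases of (d).
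\end{proof}

\begin{prop}\label{proj}
Let $\PP=\prod\PP^{N_j}$ be a product of $r$ projective spaces. There is a continuous family of stability conditions $\tau_\lambda$ on $\D^b(\PP)$, for $\lambda\in H^r$, with central charges $Z_\lambda(E)=\chi(E\otimes\OO(\lambda))$ and the following properties.
\begin{enumerate}
\item[(a)] $\tau_{\lambda+\mu}=\tau_\lambda\otimes\OO(-\mu)$ for integral $\mu$. For real $\mu$ the distance from $\tau_\lambda$ to $\tau_{\lambda+\mu}$ is at most $\min(\dim\PP,\sum N_j|\mu_j|/y_j)$.
\item[(b)] Tensoring with $\OO(-e_m)[1]$ raises phases by at least
\[c(y_m)=1-\tfrac2\pi\arctan(N_m/2y_m)>0.\]
\item[(c)] Write $\PP=\PP'\times\PP^N$ and $\lambda=(u,\lambda')$. If $J$ is $\tau_{\lambda'}$-semistable of phase $\phi$, then $J\boxtimes\OO(k)$ is $\tau_\lambda$-semistable of phase $\phi+\frac1\pi\sum_{j=1}^N\arg(u+k+j)$.
\item[(d)] For each multi-index $\beta$ there is a constant $C_\beta$ such that, if $y_j\ge R$ for all $j$, then $|\partial^\beta Z_\lambda(E)|\le C_\beta R^{-|\beta|}M_{\tau_\lambda}(E)$ for every object $E$.
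\end{enumerate}
\end{prop}

\begin{proof}
Let $g\colon\prod(\PP^1)^{N_j}\to\PP$ be the product of the quotient maps $(\PP^1)^N\to\operatorname{Sym}^N\PP^1=\PP^N$. It is finite and flat. Define $\mathbf u$ by using the parameters
\begin{equation}\label{string}
(\lambda_j,\ \lambda_j+1,\ \dots,\ \lambda_j+N_j-1)
\end{equation}
on the $j$th block. Evaluating on line bundles shows that $Z_{\mathbf u}\circ g^*=(\prod N_j!)Z_\lambda$. We shall induce $\tau_\lambda$ from $\sigma_{\mathbf u}$ along $F=g^*$, and rescale. The functor $FG$ of Lemma \ref{induce} is left adjoint to $g^*g_*$, so we must show that $g^*g_*$ preserves each $\cP_{\mathbf u}(\le\phi)$. The blocks can be treated one at a time.

The kernel of $g^*g_*$ is the structure sheaf of the scheme $V_N$ of pairs $(x,x')\in(\PP^1)^N\times(\PP^1)^N$ defining the same divisor on $\PP^1$. Forgetting $x'_2,\dots,x'_N$ gives a flat map from $V_N$ to the divisor $\sum_bD_b$ in $(\PP^1)^N\times\PP^1$, where $D_b=\{x'_1=x_b\}$. The structure sheaf of this divisor has a filtration with factors
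\[\OO_{D_b}\Big(-\sum_{a<b}D_a\Big)=\OO_{D_b}\Big(-\sum_{a<b}(e_a+e_b)\Big).\]
Over $D_b$ the scheme $V_N$ is $\PP^1\times V_{N-1}$. By induction, $\OO_{V_N}$ is filtered by line bundles $\OO(-\mathbf c)$ on the graphs $\{x'_{w(a)}=x_a\}$ of the permutations $w$, where $c_a$ is the number of inversions of $w$ involving $a$. Thus $g^*g_*E$ is an extension of the objects $w_*(E\otimes\OO(-\mathbf c))$. The phases of such an object at $\mathbf u$ are those of $E$ at the point with coordinates
\[u_{w(a)}-c_a=u_a+(w(a)-a-c_a).\]
Since $c_a\ge|w(a)-a|$, Proposition \ref{cube}(a) gives what we need.

Parts (a) and (c) follow directly from Proposition \ref{cube}. For (b), subtracting $1$ from each entry of \eqref{string} is the same, up to a permutation, as subtracting $N_j$ from the last entry. Objects $g^*E$ are invariant under permutations, so Proposition \ref{cube}(a) applies.

For (d) we may assume that $E$ is semistable. By Proposition \ref{cube}(b) there is a constant $\kappa>0$ such that $\tau_\mu$ is within distance $1/4$ of $\tau_\lambda$ on the polydisc of radius $\kappa R$ about $\lambda$. On this polydisc the holomorphic function $Z_\mu(E)/Z_\lambda(E)$ has positive real part, and it equals $1$ at the centre. Carath\'eodory's inequality bounds its Taylor coefficients.
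\end{proof}

\subsection{}
We return to the category $\D$ and the notation of Section \ref{geometry}. For the moment we take $\Lambda$ to be the lattice of polynomials $\lambda\mapsto Z_\lambda(E)$ with $E\in\D$. This is the image of $f_*\colon K(\D)\to K(\PP)$.

\begin{lemma}\label{large}
For each $\eta>0$ there is an $R$ such that, whenever $y_m\ge\eta$ and $y_j>R$ for $j\ne m$, the functor $f_*$ induces from $\tau_\lambda$ a stability condition $\sigma_\lambda$ on $\D$. It has central charge $Z_\lambda$, depends continuously on $\lambda$, and satisfies $\sigma_{\lambda+\mu}=\sigma_\lambda\otimes\OO(-\mu)$.
\end{lemma}

\begin{proof}
In Lemma \ref{induce} we have $FG=-\otimes f_*\OO_X$. By Beilinson's resolution of the diagonal of $\PP^N$, the sheaf $\OO_X$ on $(\PP'\times S)\times\PP^N$ is an extension of the objects
\[\cG_j\boxtimes\OO(-j)[j],\qquad\cG_j=\mathbf Rq_*\big(\Omega^j_{\PP^N}(j)|_X\big),\qquad0\le j\le N.\]
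On a line, $\Omega^j_{\PP^N}(j)$ is a sum of copies of $\OO$ and $\OO(-1)$. So by Lemma \ref{lines} each $\cG_j$ is a sheaf, and $\cG_0$ is a quotient of $\OO$. Choose a left resolution of $\cG_j$ whose $k$th term is a sum of copies of a line bundle $L_{jk}$ pulled back from $\PP'$, with $L_{00}=\OO$. It is enough to show that tensoring with
\[L_{jk}\boxtimes\OO(-j)[j+k]\]
does not lower phases.

This is clear for $j=k=0$. Otherwise, by Proposition \ref{proj}, the factor $\OO(-j)[j+k]$ raises phases by at least $jc(\eta)+k>0$. The factor $L_{jk}$ changes them by at most $\dim\PP'$, which settles all but finitely many cases. In each of the remaining cases the change tends to $0$ as $R\to\infty$.

We obtain a stability condition on the category of complexes in $\D^b(X)$ with proper support. This category is an orthogonal direct sum indexed by the points of $S$, and $\D$ is one of the summands. The last assertions are inherited from $\tau_\lambda$.
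\end{proof}

The next result continues this family down to the wall $y_m=0$. It is essential that $R$ does not depend on the distance from $\lambda_m$ to the integers.

\begin{prop}\label{wall}
For $\eta$ small and $R$ large, the family of Lemma \ref{large} extends continuously to
\[T_m=\{\lambda:\lambda_m\notin\Z,\ y_m\ge0,\ y_j>R\text{ for }j\ne m\},\]
with central charges $Z_\lambda$. The extension satisfies $\sigma_{\lambda+\mu}=\sigma_\lambda\otimes\OO(-\mu)$, and
\begin{equation}\label{glue}
\Phi_m(\sigma_{s\lambda})=\sigma_\lambda\quad\text{whenever $\lambda_m$ is real and }0<\lambda_m<1.
\end{equation}
\end{prop}

\begin{proof}
Defects and masses on $\PP'$ are measured using $\tau_{\lambda'}$. Put
\[A=Z_{(0,\lambda')}=Z_{\lambda'}\circ F_0,\qquad B=Z_{(1,\lambda')}=Z_{\lambda'}\circ F_1,\qquad Z'_u=(1-u)A+uB,\]
and let $M(E)$ be the sum of the masses of $F_0(E)$ and $F_1(E)$. Let $L\subset\Omega$ be the bounded region $|\theta(u)|<2/3$. By Lemma \ref{interp} and Proposition \ref{proj}(d), there is a constant $C$, independent of $\eta$ and $R\ge1$, such that for all $u\in L$ and all $E$
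\begin{equation}\label{error}
|Z_{(u,\lambda')}(E)-Z'_u(E)|\le\frac CR\,|u(1-u)|\,M(E).
\end{equation}

We start at $u_0=\frac12-i\eta$. The functor $F_k$ is $f_*$ followed by a functor $\D^b(\PP)\to\D^b(\PP')$ whose adjoints are $\boxtimes\,\OO(-k)$ and $\boxtimes\,\OO(-k-N-1)[N]$. By Proposition \ref{proj}(c) and Lemma \ref{defect}(a), the functors $F_0$ and $F_1$ have defect at most $N\eta$ for $\sigma_{(u_0,\lambda')}$. So a semistable object $E$ satisfies
\[|Z'_{1/2}(E)|\ge\tfrac12\cos(\pi N\eta)M(E),\qquad|Z_{(u_0,\lambda')}(E)-Z'_{1/2}(E)|\le(\eta+C/R)M(E).\]
Choose $\eta\le1/(100N)$ small, and then $R$ large. By \eqref{small} we can deform $\sigma_{(u_0,\lambda')}$, through a distance of at most $1/100$, to a stability condition $\sigma'$ with central charge $Z'_{1/2}$. For $\sigma'$ the defects are at most $1/50$. So Lemma \ref{line} applies with $\epsilon=1/25$, and gives stability conditions $\sigma'_u$ with central charges $Z'_u$ for all $u\in L$.

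Let $E$ be $\sigma'_u$-semistable. By Lemma \ref{line}(b), the phases of $F_0(E)$ and $F_1(E)$ lie in an interval of length at most $\frac23+\frac3{25}<1$. So $M(E)$ is at most a constant times $|A(E)|+|B(E)|$. By Lemma \ref{line}(a), the angle between $(1-u)A(E)$ and $uB(E)$ is at most $\pi(\frac23+\frac1{25})$. Since $L$ is bounded, there is therefore an absolute constant $c>0$ with
\[|Z'_u(E)|\ge c\,|u(1-u)|\,M(E).\]
Comparing with \eqref{error} and enlarging $R$, we can use \eqref{small} again. It deforms $\sigma'_u$, through a distance of at most $1/100$, to a stability condition with central charge $Z_{(u,\lambda')}$.

These stability conditions were obtained by lifting a continuous family of paths, so they are continuous in $(u,\lambda')$. At $u=u_0$ the result is at distance less than $1$ from $\sigma_{(u_0,\lambda')}$, and so equals it. Hence the new family agrees with the old one on the connected set where $u\in L$ and $y_m\ge\eta$.

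The region $L$ contains the rectangle $0\le\Re u\le1$, $-\frac12\le\Im u\le0$, apart from the points $0$ and $1$. Tensoring with powers of $\OO(\omega)$ therefore extends the family to $T_m$. The definitions match along the vertical sides of the rectangles, because they match where $y_m\ge\eta$. Equivariance under all $\OO(\mu)$ follows by uniqueness of lifts.

It suffices to check \eqref{glue} at one point, so take $\lambda=(\frac12,\lambda')$ with the $y_j$, $j\ne m$, very large. For $\sigma_\lambda$ the functor $F_0\oplus F_1$ has defect at most $3/100$. Put $\nu=2\omega-\alpha$, so that $s\lambda=(-\frac12,\lambda'+\frac12\nu)$. By equivariance, $F_{-1}\oplus F_0$ has defect at most $3/100$ for $\sigma_{s\lambda}$ and $\tau_{\lambda'+\nu/2}$. By Proposition \ref{proj}(a), replacing $\tau_{\lambda'+\nu/2}$ by $\tau_{\lambda'}$, or tensoring with $\OO(\nu)$, changes phases by an arbitrarily small amount. So Lemma \ref{reflection} shows that $F_0\oplus F_1$ has defect at most $1/10$ for $\Phi_m(\sigma_{s\lambda})$. This stability condition has central charge $Z_\lambda$, and Lemma \ref{defect}(b) completes the proof.
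\end{proof}

\subsection{}
Let $\cS$ be the space of stability conditions on $\D$ which have the support property with respect to $\Lambda$, and whose central charge is of the form $Z_\lambda$. The map $\cS\to\h^*$ is a local homeomorphism. Let $\Pi$ be the kernel of $\Brt(\D)\to\Wt$. It acts trivially on $\Lambda$, and acts on $\cS$ by isometries over $\h^*$. Distinct points of a fibre are at distance at least $1$. It follows that $\cM=\cS/\Pi$ is Hausdorff and that $\cM\to\h^*$ is again a local homeomorphism. The group $\Wt$ acts on $\cM$.

\begin{lemma}\label{stein}
Every connected component of $\cM$ is Stein.
\end{lemma}

\begin{proof}
For $\epsilon\ge0$ consider the continuous $\Pi$-invariant function
\[\psi_\epsilon(\sigma)=\sup_{E\ne0}\ \log\frac{\|E\|}{M_\sigma(E)^{1+\epsilon}}.\]
By the triangle inequality the supremum can be taken over stable objects. If $\epsilon>0$ it is attained, by the support property and the discreteness of $\Lambda$. Let $E$ be a $\sigma$-stable object attaining it. Then $E$ is stable near $\sigma$, so near $\sigma$
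\[\psi_\epsilon\ge\log\|E\|-(1+\epsilon)\log|Z_\lambda(E)|,\]
with equality at $\sigma$. The right-hand side is pluriharmonic. Hence $\psi_\epsilon$ has the local sub-mean value property on complex lines, and is plurisubharmonic. As $\epsilon\to0$ these functions converge pointwise and locally boundedly to $\psi_0$, which is therefore plurisubharmonic too.

On the plurisubharmonic hull of a compact set, both $\psi_0$ and $|\lambda|$ are bounded. So there is a constant $C$ such that, at every point of the hull, all semistable objects satisfy
\[|Z_\mu(E)-Z_\lambda(E)|\le C\,|\mu-\lambda|\,|Z_\lambda(E)|\quad\text{for }|\mu-\lambda|\le1.\]
By \eqref{small}, a ball of uniform radius about $\lambda$ lifts. Now apply Oka's theorem.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Choose $R>1$ so that Proposition \ref{wall} holds for every $m$. The families on the sets $T_m$ agree on overlaps, where they are all induced from $\tau_\lambda$. Let $U^+$ be the set of $y$ in the closed dominant chamber such that $y_j>R$ for all but at most one $j$. We have obtained a continuous family $\sigma_\lambda$ on the connected set
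\[T^+=\bigcup T_m=\{\lambda\in\hreg:-\Im\lambda\in U^+\}.\]

The set $U=W\cdot U^+$ is open. It is connected, because $U^+$ is connected and meets every wall of the chamber. Its convex hull is the whole real vector space. Put
\[T=\{\lambda\in\hreg:-\Im\lambda\in U\}.\]
By statements (ii) and (iii) of Section \ref{scv}, every holomorphic function on $T$ extends to $\hreg$.

Let $\gamma\colon T^+\to\cM$ be the section defined by $\sigma_\lambda$. It commutes with translation by integral weights. The stabiliser in $W$ of a point $y\in U^+$ is trivial unless some $y_m=0$, in which case it is generated by the corresponding reflection $s$. In that case $s\gamma(\lambda)=\gamma(s\lambda)$. Indeed, this is \eqref{glue} when $0<\lambda_m<1$, and it follows in general by translation. So $\gamma$ extends to a $\Wt$-equivariant section $T\to\cM$. This section is continuous, and hence holomorphic.

By Lemma \ref{stein}, the component of $\cM$ containing $\gamma(T)$ is a closed submanifold of some affine space. The coordinates of $\gamma$ extend to $\hreg$. By the identity theorem they define a $\Wt$-equivariant section
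\[\gamma\colon\hreg\to\cM.\]
Let $\cS_0\subset\cS$ be the inverse image of $\gamma(\hreg)$. The map $\cS_0\to\hreg$ is a surjective local homeomorphism of Hausdorff spaces, and $\Pi$ is transitive on its fibres. It is therefore a covering map. By Proposition \ref{wall}, the generators of $\Brt(\D)$ preserve the component of $\cS_0$ containing the $\sigma_\lambda$, so $\cS_0$ is connected. Since $\Br(\D)/\Pi=\Wh$, the group $\Br(\D)$ is transitive on the fibres over $\hreg/\Wh$.

Next we show that $\cS_0$ is a component of $\cS$. It is open, and being a covering it is closed over $\hreg$. Suppose it had a limit point over one of the removed hyperplanes. Then a small loop around some such hyperplane would have a closed lift to $\cS_0$. Acting by $\Wt$, we may assume that the hyperplane is $\lambda_m=0$. Since the covering is regular, every lift of every meridian of this hyperplane would be closed. Consider the meridian
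\[\lambda(t)=\lambda^0+\tfrac14e^{-i\pi t}\alpha_m,\qquad0\le t\le2,\]
where $\lambda^0_m=0$ and the other $y_j$ are large. Its first half lies in $T_m$, and by \eqref{glue} it lifts to a path from $\sigma=\sigma_{\lambda(0)}$ to $\Phi_m^{-1}(\sigma)$. The second half is the reflection of the first. So the full lift ends at $\Phi_m^{-2}(\sigma)$. But $\Phi_m^{-2}$ shifts the object $\OO_{\ell_m}(-1)$ by $[2]$, and so fixes no stability condition. This is a contradiction.

It remains to prove the support property with respect to $K(\D)$. Let $\sigma\in\cS_0$ lie over a real weight. All its phases are integers, so $\cP(0)$ is a heart of finite length. Its simple objects form a basis of $K(\D)$, so there are finitely many, and they have positive central charge. Hence $\|E\|\le CM_\sigma(E)$ for all $E$, for any norm on $K(\D)_\R$ and a suitable $C$. Masses at any two points of the connected space $\cS_0$ are uniformly comparable, so such a bound holds at every point. Thus $\Stab_0(\D)=\cS_0$ is a component of $\Stab_\chi(\D)$.
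\qed

\medskip

\noindent{\bf Proof of Corollary \ref{real}.}
The parameter set is a closed convex set with part of its boundary removed, so it is contractible. By Theorem \ref{main} the family on $T^+$ extends to it, and (a) follows by uniqueness of lifts. On an alcove all phases are integers and vary continuously, which gives (b).

For (c), let $x$ be a general point of the common facet. Put $\lambda=x+z\rho$, where $\rho=\sum\omega_j$. The central charge of a simple object of $\cA_A$ is harmonic and positive on $A$. As in \cite{ABM}, it therefore vanishes to order at most one on the wall, by Hopf's lemma. So it has the form $cz^p(1+O(z))$, with $c>0$ and $p\in\{0,1\}$.

Move $z$ along a quarter circle from $\epsilon$ to $-i\epsilon$, with $\epsilon$ small. The arguments of these central charges stay in $(-3\pi/4,\pi/4)$. Hence they define stability conditions with $\cP(-\frac34,\frac14]=\cA_A$, and by uniqueness of lifts these are the $\sigma_\lambda$. Arguing in the same way from $z=-\epsilon$, we find that at $z=-i\epsilon$ also $\cP(-\frac14,\frac34]=\cA_{A'}$.

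So $\cA_{A'}$ is the tilt of $\cA_A$ at $\cF'=\cP(-\frac34,-\frac14]$. The simple factors of an object of $\cF$ have $p=1$, and so have phase close to $-\frac12$. Thus $\cF\subset\cF'$. Conversely, if $E\in\cF'$ then $E\in\cA_A$ and $E[1]\in\cA_{A'}$. So $Z_x(E)$ is both non-negative and non-positive, and $E\in\cF$.
\qed

\begin{remark}
Two natural questions are not settled here. We do not determine the kernel of the action of the affine braid group on $\Stab_0(\D)$, and so we do not claim that the covering is universal. Also, the hearts $\cA_A$ have the same central charges and the same wall-crossing rule as the exotic hearts used in \cite{ABM}. We expect the two families to agree, but have not proved it.
\end{remark}

\end{document}
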